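\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[Local Euler fields and the spherical representation]{Local Euler fields and the support of the spherical representation of the rational Cherednik algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Griffeth and Juteau that describe the support of the spherical irreducible module $L_c(\triv)$ by means of the $W$-exponential function and relative Schur elements. The parabolic induction and restriction functors of the original proof are replaced by direct arguments at a single point.
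\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the description, due to Griffeth and Juteau \cite{GJ}, of the support of the irreducible quotient $L_c(\triv)$ of the polynomial representation of the rational Cherednik algebra. The proof covers every complex reflection group $W\subseteq \mathrm{GL}(V)$ and every parameter $c$.

Full definitions appear in sections 2 and 3. A \emph{stratum} $S$ is the set of all points of $V$ with a given stabilizer $W_S$. The parameter space $\mathcal{C}$ has coordinates $c_{H,\chi}$, and the \emph{positive cone} $\mathcal{C}_+$ is the set where all of them are real and non-negative. A hyperplane in $\mathcal{C}$ is \emph{positive} if it has an equation
$$\sum a_{H,\chi}c_{H,\chi}=a \quad \hbox{with all $a_{H,\chi}\geq 0$ and $a>0$.}$$
Let $e(x,\lambda,c)$ be the \emph{$W$-exponential function}, the joint eigenfunction of the Dunkl operators that has eigenvalue $\lambda\in V^*$ and takes the value $1$ at $x=0$. It has poles in $c$, and the first theorem says that these poles determine the support.

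\begin{theorem}[Griffeth--Juteau]\label{exp theorem}
For each stratum $S$ there is an entire function $F_S$ on $\mathcal{C}$ such that, whenever $W_\lambda=W_S$, the product $F_S(c)e(x,\lambda,c)$ is entire in $(x,c)$ and does not vanish identically in $x$ for any $c$. The zero set of $F_S$ is a locally finite union of positive hyperplanes, and
$$S\subseteq\supp(L_c(\triv)) \iff F_S(c)\neq 0.$$
\end{theorem}

The first assertion determines $F_S$ up to a nowhere vanishing factor. The second theorem identifies its zeros in terms of the relative principal Schur element $s(q_c)=|W:W_S|_{q_c}$ of the finite Hecke algebra.

\begin{theorem}[Griffeth--Juteau]\label{support theorem}
The support of $L_c(\triv)$ fails to contain $S$ exactly when $c$ lies on a positive hyperplane $C$ such that $s$ is identically zero on $C\cap\mathcal{C}_+$.
\end{theorem}

We keep the outline of \cite{GJ}, in which Theorem \ref{support theorem} follows from Theorem \ref{exp theorem} and a calculation in the positive cone. There both steps pass through the functors of Bezrukavnikov--Etingof \cite{BeEt}. They use Losev's isomorphism between two constructions of these functors \cite{Los1} and Shan's results on their compatibility with standard filtrations and with $\KZ$ \cite{Sha}. The first step also uses the Dunkl--de Rham complex. None of this is needed here.

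Instead we use the Euler vector field $\xi$ centered at a point $p\in S$. The value of a polynomial at $p$ is obtained by applying a polynomial in $\xi$ to it, and $\xi$ lies in the Cherednik algebra once the reflecting hyperplanes that miss $p$ are removed. This observation proves Theorem \ref{exp theorem} with no representation theory beyond the definitions. It also proves a point left implicit in \cite{GJ}: clearing the denominators of $e$ creates no common zeros in codimension two. In the positive cone we compare submodules of $\CC[V]$ directly with extensions of the trivial Hecke module. The external inputs for that step are the foundational facts about category $\OO$ and $\KZ$ listed in section 2, on which \cite{GJ} also rests.

Several special cases preceded \cite{GJ}. The open stratum was treated by Dunkl--de Jeu--Opdam \cite{DJO} for real groups and by Dunkl--Opdam \cite{DuOp} for $G(r,1,n)$. Varagnolo--Vasserot \cite{VaVa} decided finite dimensionality for Weyl groups with equal parameters. Etingof \cite{Eti1} found the support for all real groups, by localizing the Macdonald--Mehta distribution at a point. Some of our ingredients also have earlier sources. The use of projectivity in the positive cone and the final deduction in \ref{final} are from \cite{GJ}. Formula \eqref{local euler} is an elementary piece of the local description of the Cherednik algebra in \cite{BeEt}. Lemmas \ref{horizontal} and \ref{lifting} stand in for Shan's comparison theorem, and the dual module in the second is the degree zero part of the homological duality of \cite{GGOR}. The recursion \eqref{recursion} and the symmetry \eqref{symmetry} are forms of identities in \cite{DuOp}.

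\section{Notation}

\subsection{Reflection groups} Let $R$ be the set of reflections in $W$. For each reflecting hyperplane $H$ choose an equation $\alpha_H\in V^*$, and put $\alpha_r=\alpha_H$ if $r\in R$ fixes $H$. The pointwise stabilizer $W_H$ is cyclic, of order $n_H$. For a stratum $S$ put
$$\delta=\prod_H\alpha_H,\qquad \delta_S=\prod_{H\not\supseteq S}\alpha_H,\qquad V^\circ=\{\delta\neq 0\}.$$
If $p\in S$, a reflection $r$ lies in $W_S$ exactly when $\alpha_r(p)=0$. In particular $\delta_S(p)\neq0$. We fix dual bases $x_1,\dots,x_n$ of $V^*$ and $y_1,\dots,y_n$ of $V$.

\subsection{Dunkl operators and parameters} A parameter $c\in\mathcal{C}$ is a conjugation invariant function $R\to\CC$. The \emph{Dunkl operators} are the commuting elements
\begin{equation}\label{dunkl}
y=\partial_y-\sum_{r\in R}c_r\frac{\la\alpha_r,y\ra}{\alpha_r}(1-r)\qquad(y\in V)
\end{equation}
of $D(V^\circ)\rtimes W$. For a character $\chi$ of $W_H$, with idempotent $e_{H,\chi}$, put
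$$c_{H,\chi}=\frac{1}{n_H}\sum_{1\neq r\in W_H}c_r(1-\chi(r)).$$
Those with $\chi\neq1$, taken up to conjugacy, are the coordinates on $\mathcal{C}$. Set
$$z_S=\sum_{r\in R\cap W_S}c_r(1-r)=\sum_{H\supseteq S}\sum_\chi n_Hc_{H,\chi}e_{H,\chi},\qquad z=\sum_{r\in R}c_r(1-r).$$
For $c\in\mathcal{C}_+$, the element $z_S$ is positive semidefinite in every unitary representation of $W_S$. The central element $z$ acts on an irreducible $W$-module $E$ by a scalar $c_E$, which is a linear form in the $c_{H,\chi}$ with non-negative coefficients. Hence for $E\neq\triv$ and $d\in\ZZ_{>0}$ the hyperplanes $\{c_E=d\}$ are positive. They form a locally finite family.

\subsection{The rational Cherednik algebra} The algebra $H_c\subseteq D(V^\circ)\rtimes W$ is generated by $\CC[V]$, $W$ and the Dunkl operators. It is spanned by the products $fwy^I$ with $f\in\CC[V]$, $w\in W$ and $I$ a multi-index, and the same holds when $c$ has values in a commutative $\CC$-algebra. It contains the Euler field
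\begin{equation}\label{euler}
\eu=\sum_i x_i\partial_{y_i}=\sum_i x_iy_i+z,
\end{equation}
so submodules of $\CC[V]$ are graded. Therefore every proper submodule lies in the submodule
$$J_c=\{f\in\CC[V] \mid (y^If)(0)=0 \hbox{ for all $I$}\}.$$
We have $L_c(\triv)=\CC[V]/J_c$, and its support is the zero set of the ideal $J_c$.

\subsection{Category $\OO_c$} The objects of $\OO_c$ are the $H_c$-modules that are finitely generated over $\CC[V]$ and on which the Dunkl operators are locally nilpotent. The second condition may be replaced by the existence of a grading with $V^*$, $W$, $V$ in degrees $1$, $0$, $-1$. There are enough projectives, and they are free over $\CC[V]$. See \cite[\S\S2--3]{GGOR}.

If $c\in\mathcal{C}_+$ then $\CC[V]$ is projective. Indeed, the eigenvalues of $\eu$ on any object lie in the sets $c_E+\ZZ_{\geq0}$, so they are non-negative. The generalized kernel of $\eu$ is then killed by $V$, and $\Hom(\CC[V],\cdot)$ is the exact functor of $W$-invariants in this generalized kernel.

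\subsection{The braid group and the finite Hecke algebra} The braid group $B=\pi_1(V^\circ/W)$ is generated by the monodromy elements $T_H$. Let $r_H\in W_H$ be the rotation by $2\pi/n_H$, and put $q_{H,\chi}=e^{2\pi ic_{H,\chi}}$. The Hecke algebra $\HH_c$ is $\CC B$ modulo the relations
$$\prod_\chi\left(T_H-\chi(r_H)q_{H,\chi}\right)=0.$$
It has dimension $|W|$; see \cite{Eti2}. Passing to the parameter $c^\vee_r=-c_{r^{-1}}$ inverts the roots of these relations, because $c^\vee_{H,\chi}=-c_{H,\chi^{-1}}$. So the contragredient $N^*$ of a finite dimensional $\HH_c$-module is an $\HH_{c^\vee}$-module.

For $M\in\OO_c$, the localization $M^\circ=M[\delta^{-1}]$ is a module over $D(V^\circ)\rtimes W$, that is, an equivariant vector bundle on $V^\circ$ with a flat connection $\nabla$. Its monodromy representation is denoted $\KZ(M)$, and $\KZ(\CC[V])$ is the trivial module $\CC$. We use the following results of \cite[\S5]{GGOR}.
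\begin{itemize}
\item[(K1)] The connection has regular singularities, and $\KZ(M)$ is an $\HH_c$-module.
\item[(K2)] The functor $\KZ$ is fully faithful on projective objects.
\item[(K3)] Every finite dimensional $\HH_c$-module is isomorphic to some $\KZ(M)$.
\end{itemize}
In \cite{GGOR}, (K3) is deduced from $\dim\HH_c=|W|$; a direct proof is in \cite{Los2}. By regularity, horizontal sections have moderate growth \cite[Ch.~II]{Del}. Thus single-valued horizontal sections are meromorphic along the reflecting hyperplanes, and those defined on all of $V^\circ$ are algebraic.

\section{Support of $L_c(\triv)$}

Throughout this section $S$ is a stratum and $p$ is a point of $S$.

\subsection{Relative Schur elements} Let $U$ be a small $W_S$-stable ball centered at $p$, put $U^\circ=U\cap V^\circ$, and take the base point in $U^\circ$. Let $B_S$ be the image of $\pi_1(U^\circ/W_S)$ in $B$. It generates the parabolic subalgebra $\HH_{S,c}\subseteq\HH_c$, as in \cite[\S2D]{BMR}. Note that $\KZ(M)^{B_S}$ is the space of $W_S$-invariant horizontal sections of $M^\circ$ over $U^\circ$, and that shrinking $U$ does not change it.

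In \cite{GJ}, the number $s(q_c)$ is defined as the composite
$$\CC\longrightarrow\HH_c\otimes_{\HH_{S,c}}\CC\longrightarrow\CC$$
of the unit and counit of a biadjunction between induction and restriction. Only its vanishing matters, and this can be expressed without the biadjunction. Let $\varepsilon:N\to\CC$ be a map of finite dimensional $\HH_c$-modules. It splits exactly when it is non-zero on $N^B$. We say that it \emph{splits at $p$} if it is non-zero on $N^{B_S}$.

\begin{lemma}\label{schur}
We have $s(q_c)\neq0$ if and only if every $\varepsilon:N\to\CC$ that splits at $p$ is split.
\end{lemma}
\begin{proof}
By adjunction, the unit spans $\Hom(\CC,\HH_c\otimes_{\HH_{S,c}}\CC)$. So $s(q_c)\neq0$ if and only if the counit splits. The counit splits at $p$, by way of $1\otimes1$, and it factors through every map that splits at $p$.
\end{proof}

From now on we use only the condition in this lemma, so biadjointness plays no part in the proofs.

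\subsection{The Euler field at a point} Let $\xi=\sum_i(x_i-x_i(p))\partial_{y_i}$. Substituting \eqref{dunkl} gives
\begin{equation}\label{local euler}
\xi=z_S+\sum_i(x_i-x_i(p))\,y_i+\sum_{r\in R\setminus W_S}c_r\frac{\alpha_r-\alpha_r(p)}{\alpha_r}(1-r).
\end{equation}
We use two features of this formula: $\delta_S\xi$ belongs to $H_c$, and the coefficients in both sums are regular and zero at $p$.

\begin{lemma}\label{horizontal}
Let $c\in\mathcal{C}_+$, let $P\in\OO_c$ be free over $\CC[V]$, and let $m\in P$ be $W_S$-invariant. Then $P$ has a $W_S$-invariant horizontal section $v$, holomorphic near $p$, with $v(p)=m(p)$.
\end{lemma}
\begin{proof}
Choose a basis of $P$ and coordinates centered at $p$. By \eqref{local euler} we have $\nabla_\xi=\xi+a+b(x)$, where $a$ is the matrix of $z_S$ on the fiber at $p$, and $b$ is holomorphic with $b(0)=0$. The matrix $a$ is diagonalizable with non-negative eigenvalues, and it kills $m(p)$. Since $t^a$ is bounded for $0<t\leq1$, the right side of
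$$v(x)=m(p)-\int_0^1t^a\,b(tx)\,v(tx)\,\frac{dt}{t}$$
is a contraction on bounded holomorphic functions on a small ball. The fixed point has value $m(p)$ at $p$ and satisfies $\nabla_\xi v=0$. After averaging we may assume that it is $W_S$-invariant.

For $y\in V$, the operator
$$\nabla_y-\sum_{r\in R\cap W_S}c_r\frac{\la\alpha_r,y\ra}{\alpha_r}(1-r)$$
preserves sections holomorphic at $p$. For elements of $P$ this follows from \eqref{dunkl}. It persists after multiplication by a holomorphic germ $u$, because $\alpha_r$ divides $u-r(u)$. As $v$ is invariant, $\nabla_yv$ is therefore holomorphic. Now $[\xi,\partial_y]=-\partial_y$ gives $(\nabla_\xi+1)\nabla_yv=0$. A lowest Taylor term of $\nabla_yv$, of degree $d\geq 0$, would be killed by the invertible matrix $d+1+a$. Hence $\nabla_yv=0$.
\end{proof}

\subsection{The positive cone} The next lemma passes in the opposite direction, from a horizontal section to a module. It holds for all $c$.

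\begin{lemma}\label{lifting}
If $\varepsilon:N\to\CC$ splits at $p$, then it is obtained by applying $\KZ$ to a morphism $M\to\CC[V]$ in $\OO_c$ whose image contains a polynomial not vanishing at $p$.
\end{lemma}
\begin{proof}
By (K3), choose $X\in\OO_{c^\vee}$ with $\KZ(X)=N^*$. By (K1), the invariant vector $\varepsilon\in N^*$ is a $W$-invariant horizontal element $m_0\in X^\circ$. Then $\CC[V]m_0$ is a copy of the polynomial representation of $H_{c^\vee}$. Adding it to the image of $X$ in $X^\circ$, we may assume $m_0\in X\subseteq X^\circ$.

Choose $v\in N^{B_S}$ with $\varepsilon(v)=1$, and let $\GG$ be the ring of holomorphic germs at $p$. By (K1), pairing with $v$ is a map $v:X^\circ\to\GG[\delta^{-1}]$. It commutes with $D(V^\circ)\rtimes W_S$, and $v(m_0)=1$. Put
$$Y=\{m\in X \mid v(wm)\in\GG \hbox{ for all $w\in W$}\}.$$
This space is stable under $W$ and $\CC[V]$. It contains $m_0$, as well as some multiple $\delta^km$ of each $m\in X$. For $m\in Y$ we have
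$$v(ym)=\partial_y(v(m))-\sum_{r\in R}c_r^\vee\la\alpha_r,y\ra\frac{v(m)-v(rm)}{\alpha_r}\in\GG,$$
since $v(rm)=r(v(m))$ for $r\in W_S$, while $\alpha_r$ is a unit of $\GG$ for $r\notin W_S$. Together with $wy=w(y)w$, this shows that $Y$ is a submodule. So $Y\in\OO_{c^\vee}$ and $Y^\circ=X^\circ$.

Let $M=\Hom_{\CC[V]}(Y,\CC[V])$. It embeds in $M^\circ$, the equivariant connection dual to $Y^\circ$, on which $H_c\subseteq D(V^\circ)\rtimes W$ acts. Writing out \eqref{dunkl} for $c$ and for $c^\vee$ gives, for $\phi\in M$ and $m\in Y$,
$$(y\phi)(m)=\partial_y(\phi(m))-\phi(ym)-\sum_{r\in R}c_r\frac{\la\alpha_r,y\ra}{\alpha_r}(1-r)\big(\phi(r^{-1}m)\big).$$
The right side is a polynomial, so $M$ is an $H_c$-module. It is finitely generated over $\CC[V]$ and inherits a grading from $Y$. Hence $M\in\OO_c$, and $\KZ(M)=N$. Since $m_0$ is invariant and horizontal, $\phi\mapsto\phi(m_0)$ is a morphism $M\to\CC[V]$, and it induces $\varepsilon$.

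Finally, $\GG$ is flat over $\CC[V]$, so $v\in\Hom_{\CC[V]}(Y,\GG)=\GG\otimes_{\CC[V]}M$. Write $v=\sum u_j\phi_j$ with $u_j\in\GG$ and $\phi_j\in M$. Then $1=\sum u_j\phi_j(m_0)$, so some $\phi_j(m_0)$ is non-zero at $p$.
\end{proof}

\begin{lemma}\label{cone}
For $c\in\mathcal{C}_+$ we have $p\in\supp(L_c(\triv))$ if and only if $s(q_c)\neq0$.
\end{lemma}
\begin{proof}
We use Lemma \ref{schur} and the projectivity of $\CC[V]$. Suppose that $p$ is in the support and that $\varepsilon$ splits at $p$. The image of the morphism in Lemma \ref{lifting} is not contained in $J_c$, so it is all of $\CC[V]$. The morphism therefore splits, and so does $\varepsilon$.

Suppose that $p$ is not in the support. Choose $\pi:P\to\CC[V]$ with $P$ projective and with image $J_c$. Some $m\in P$ has $\pi(m)(p)=1$, and by averaging we may take $m$ to be $W_S$-invariant. Let $v\in\KZ(P)^{B_S}$ be the section given by Lemma \ref{horizontal}. The function $\pi(v)$ is constant with value $1$ at $p$, so $\KZ(\pi)$ splits at $p$. If $\KZ(\pi)$ were split, then $\pi$ would be split by (K2). This is impossible because $\pi$ is not surjective.
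\end{proof}

\subsection{The $W$-exponential function} We now treat $c$ as a variable, and let $K$ be the field of rational functions on $\mathcal{C}$. In each degree, the pairing $(y^I,f)\mapsto(y^If)(0)$ is non-degenerate at $c=0$, and hence over $K$. Let $f_I\in K[V]$ be the basis dual to the monomials $y^I$, so that
\begin{equation}\label{taylor}
f=\sum_I(y^If)(0)\,f_I\qquad\hbox{for all $f\in K[V]$.}
\end{equation}
The $W$-exponential function is the series
$$e(x,\lambda,c)=\sum_If_I(x)\lambda^I,\qquad \lambda^I=\prod_i\la\lambda,y_i\ra^{I_i}.$$
Its homogeneous components in $x$ satisfy $e_0=1$ and $ye_d=\la\lambda,y\ra e_{d-1}$. By \eqref{euler},
\begin{equation}\label{recursion}
e_d=(d-z)^{-1}(\lambda\, e_{d-1}),
\end{equation}
where $\lambda$ is viewed as a linear function of $x$. In particular the poles of the $f_I$ lie on the positive hyperplanes $\{c_E=d\}$. As $z$ is central, induction also gives $e_d(wx,w\lambda,c)=e_d(x,\lambda,c)$.

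Fix a $W$-invariant Hermitian inner product on $V$, and put $x^*=(\cdot,x)\in V^*$. Let $\bar c$ be the parameter with coordinates $\overline{c_{H,\chi}}$. We claim that
\begin{equation}\label{symmetry}
\overline{e_d(x',x^*,c)}=e_d(x,x'^*,\bar c)\qquad\hbox{for $x,x'\in V$.}
\end{equation}
Write $(d-z)^{-1}=\sum_wb_d(w,c)w$. The $e_{H,\chi}$ are self-adjoint, so $\overline{b_d(w,c)}=b_d(w^{-1},\bar c)$. By \eqref{recursion}, induction and $W$-invariance, both sides of \eqref{symmetry} equal
$$\sum_wb_d(w^{-1},\bar c)\,(wx,x')\,e_{d-1}(wx,x'^*,\bar c).$$

\subsection{Renormalization} Fix $c_0\in\mathcal{C}$, and let $A\subseteq K$ be the local ring at $c_0$. It is a unique factorization domain. The following lemma is the key to Theorem \ref{exp theorem}.

\begin{lemma}\label{principal}
The $A$-module $\mathfrak{a}=\sum_IAf_I(p)\subseteq K$ is the same for all $p\in S$, and it equals $g^{-1}A$ for some non-zero $g\in A$. Moreover $p\in\supp(L_{c_0}(\triv))$ if and only if $g(c_0)\neq0$.
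\end{lemma}
\begin{proof}
Put
$$\Lambda=\bigoplus_IAf_I=\{f\in K[V] \mid (y^If)(0)\in A\hbox{ for all $I$}\},$$
so that $\mathfrak{a}=\{f(p) \mid f\in\Lambda\}$. The Cherednik algebra over $A$ is spanned by the products $fwy^I$, so $\Lambda$ consists of the polynomials all of whose images under that algebra have constant term in $A$. Hence $\Lambda$ is a module over it. For large $d$ the element $d-z$ is invertible in $AW$, and then \eqref{euler} gives $\Lambda_d\subseteq V^*\Lambda_{d-1}$. So $\mathfrak{a}$ is finitely generated.

By \eqref{local euler}, the derivation $\xi$ preserves $\Lambda[\delta_S^{-1}]$. Expanding a polynomial $f$ around $p$ shows that
$$f(p)=\prod_{j=1}^{\deg f}\Big(1-\frac{\xi}{j}\Big)f.$$
Thus $\mathfrak{a}\subseteq\Lambda[\delta_S^{-1}]$. Conversely, if $a\in K$ and $a\delta_S^k\in\Lambda$, then evaluating at $p$ gives $a\in\mathfrak{a}$. So
$$\mathfrak{a}=K\cap\Lambda[\delta_S^{-1}],$$
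which does not depend on $p$. By finite generation, for one sufficiently large $k$ we have
$$\mathfrak{a}=\{a\in K \mid a\delta_S^k\in\Lambda\}=g^{-1}A,\qquad\hbox{where }g=\gcd_I\,(y^I\delta_S^k)(0).$$

If $g(c_0)=0$, then $\delta_S^k\in J_{c_0}$, so $p$ is not in the support. If $g(c_0)\neq0$, then every $f_I(p)$ is regular at $c_0$. Evaluating \eqref{taylor} at $p$ and $c_0$ then shows that each $f\in J_{c_0}$ vanishes at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp theorem}]
For each hyperplane $C=\{c_E=d\}$, let $m_C\geq0$ be the largest order of a pole along $C$ among the $f_I(p)$. By Lemma \ref{principal} it is finite and independent of $p\in S$, and the divisor of $g$ near $c_0$ is $\sum m_CC$. Multiplying Weierstrass products in the finitely many linear forms $c_E$, we obtain an entire function $F_S$ with this divisor and with $F_S(\bar c)=\overline{F_S(c)}$. Near any $c_0$ it is $g$ times a holomorphic unit. Hence $S\subseteq\supp(L_c(\triv))$ if and only if $F_S(c)\neq0$. Also, the $gf_I(p)$ generate the unit ideal of $A$, so the functions $F_Sf_I(p)$ are entire and have no common zero.

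These functions are the coefficients of $F_S(c)e(p,\lambda,c)$ as a series in $\lambda$. By \eqref{symmetry}, the coefficients of $F_S(c)e(x,p^*,c)$ as a series in $x$ are also entire with no common zero. Every $\lambda$ with $W_\lambda=W_S$ is $p^*$ for some $p\in S$. Finally, let $c$ range over a compact set and $x$ over a ball centered at $0$. For large $d$ we have $\sum_w|b_d(w,c)|=O(1/d)$, so \eqref{recursion} gives $\sup|F_Se_d|\leq O(1/d)\sup|F_Se_{d-1}|$. The series therefore converges to an entire function.
\end{proof}

For example, let $W=\{\pm1\}$ act on $\CC$, and let $S=\CC\setminus\{0\}$. Then $\delta_S=x$ and
$$(y^kx^k)(0)=\prod_{j=1}^k\big(j-(1-(-1)^j)c\big),$$
so $F_S$ has simple zeros at $c=\frac12,\frac32,\dots$ and no others. These are the positive zeros of $1+e^{2\pi ic}$, which is $s(q_c)$ up to a non-zero factor.

\subsection{Support theorem}\label{final} It remains to combine the two descriptions.

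\begin{proof}[Proof of Theorem \ref{support theorem}]
Let $Z$ be the set of $c$ for which $S\not\subseteq\supp(L_c(\triv))$. By Theorem \ref{exp theorem} it is a countable union of positive hyperplanes, and by Lemma \ref{cone} the zero set of $s$ in $\mathcal{C}_+$ is $Z\cap\mathcal{C}_+$. So each point of $Z$ lies on a positive hyperplane $C$ with $s=0$ on $C\cap\mathcal{C}_+$.

Conversely, let $C$ be any positive hyperplane with this property. Then $C\cap\mathcal{C}_+\subseteq Z$. The set $C\cap\mathcal{C}_+$ contains a non-empty open subset of the real points of $C$, so it is not covered by countably many hyperplanes different from $C$. Hence $C\subseteq Z$.
\end{proof}

\begin{thebibliography}{GGOR}

\bibitem[BeEt]{BeEt} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. (N.S.) 14 (2009), 397--425.

\bibitem[BMR]{BMR} M. Brou\'e, G. Malle and R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998), 127--190.

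\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DJO]{DJO} C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. 346 (1994), 237--256.

\bibitem[DuOp]{DuOp} C. F. Dunkl and E. M. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. (3) 86 (2003), 70--108.

\bibitem[Eti1]{Eti1} P. Etingof, \emph{Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups}, with an appendix by S. Griffeth, Adv. Math. 229 (2012), 2042--2054.

\bibitem[Eti2]{Eti2} P. Etingof, \emph{Proof of the Brou\'e--Malle--Rouquier conjecture in characteristic zero (after I. Losev and I. Marin--G. Pfeiffer)}, Arnold Math. J. 3 (2017), 445--449.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\mathcal{O}$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

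\bibitem[GJ]{GJ} S. Griffeth and D. Juteau, \emph{$W$-exponentials, Schur elements, and the support of the spherical representation of the rational Cherednik algebra}, arXiv:1707.08196, version of July 2017.

\bibitem[Los1]{Los1} I. Losev, \emph{On isomorphisms of certain functors for Cherednik algebras}, Represent. Theory 17 (2013), 247--262.

\bibitem[Los2]{Los2} I. Losev, \emph{Finite dimensional quotients of Hecke algebras}, Algebra Number Theory 9 (2015), 493--502.

\bibitem[Sha]{Sha} P. Shan, \emph{Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 147--182.

\bibitem[VaVa]{VaVa} M. Varagnolo and E. Vasserot, \emph{Finite-dimensional representations of DAHA and affine Springer fibers: the spherical case}, Duke Math. J. 147 (2009), 439--540.

\end{thebibliography}

\end{document}
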